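\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}

\begin{document}

\title{\bf Prescribed fibers of local biholomorphisms: a conformal approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $F:X\to\C^n$, $n\geq2$, be a local biholomorphism under which the generic complex line through $q$ has a $1$-connected pre-image. We give a short proof of the Chen--Xavier estimate for the size of $F^{-1}(q)$. Uniformizing the pre-images of lines attaches a linear form to each pair of points of the fiber. These forms have a common kernel, and the pre-image of any line in the kernel separates all the points of the fiber. An example shows that the estimate fails without its curvature hypothesis.
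\end{abstract}

\section{Introduction.}

The fiber of a local biholomorphism over a point $q$ lies in the pre-image of every complex line through $q$, and one may ask how far the topology of these curves limits its size. The purpose of this paper is to give a simpler proof of the following theorem of Chen and Xavier \cite{CX}.

\begin{thm}\label{main}
Let $F:X\to\C^n$ be a local biholomorphism from a connected non-compact complex manifold of dimension $n\geq2$, and let $q\in F(X)$. Suppose that
\vskip3pt
\noindent a) there is a complete K\"ahler metric on $X$ with negative holomorphic sectional curvature;
\vskip3pt
\noindent b) $F^{-1}(l)$ is $1$-connected for the generic complex line $l$ through $q$;
\vskip3pt
\noindent c) $F^{-1}(l)$ has finitely many components for every other line $l$ through $q$.
\vskip3pt
\noindent Then $F^{-1}(q)$ is finite, and
\begin{equation}\label{sharp}
\#F^{-1}(q)\leq\min_V\ \max_{q\in l\subset V}\ \#\{\text{components of }F^{-1}(l)\},
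\end{equation}
where $V$ ranges over the complex $2$-planes through $q$ and $l$ over complex lines.
\end{thm}

Here the lines through $q$ are regarded as points of $\C\mathbb P^{n-1}$, and \emph{generic} means outside some complex hypersurface $\Sigma$. Lines in $\Sigma$ are called \emph{exceptional}. We use a) only to know that $X$ is Stein. Whether a) is needed was left open in \cite{CX}. Section 3 shows that (\ref{sharp}) is false without it, so no proof can rest on the topological hypotheses alone.

The only earlier proof known to us is the original one; see also the account in \cite{X}. It develops an idea of Nollet and Xavier \cite{NX}: the initial vector of the geodesic in $F^{-1}(l)$ between two points of the fiber defines a section of the tautological bundle. After a reduction to $n=2$, most of the work goes into comparing the indices of such sections at the exceptional lines. This takes a uniqueness lemma for geodesics, a perturbation of the metric, and a case analysis of geodesic quadrilaterals. (The general position statement \cite[Lemma 2.3]{CX} is passed from an exceptional line to nearby lines by convergence of geodesics. We could not justify this step when the points lie in different components of the exceptional pre-image. No result of \cite{CX} is used in our proof.)

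We replace the induced metric on $F^{-1}(l)$ by the one that comes from uniformization. The section then turns out to be the reciprocal of a linear form. There are no indices to compare and no perturbations to make, and all dimensions are treated at once.

In outline, the double cover of a disc branched at two points is a ring, and we show that minus its modulus varies plurisubharmonically. By Liouville's theorem the modulus does not depend on the line. This makes the Levi form degenerate, which forces the section to be holomorphic. Koebe's theorem does the rest.

The analytic ideas come from the work of Nishino and Yamaguchi on Stein families of Riemann surfaces. Lemma \ref{psh} is a variant of a theorem of Browder and Yamaguchi on harmonic modules \cite{BY}; see also \cite{HMY} for the Poincar\'e distance between two sections. Its proof adapts Yamaguchi's argument for the transfinite diameter \cite{Y1,Y2}. Case 2 of Proposition \ref{linear} is a form of Nishino's rigidity theorem \cite{Ni}, which has other proofs in \cite{Y2,Ki,Oh}. We prove directly what we need of these results. Distortion theorems were already applied to the injectivity problem in \cite{NX}.

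\section{Proof of the main result.}

We may take $q=0$. We shall prove the following stronger statement.

\begin{thm}\label{hyper}
Let $X$ be a Stein manifold of dimension $n\geq2$ and $F:X\to\C^n$ a local biholomorphism such that $F^{-1}(l)$ is $1$-connected for the generic line $l$ through $0$. Then there is a complex hyperplane $H$ through $0$ such that, for every line $l\subset H$ through $0$, distinct points of $F^{-1}(0)$ lie in distinct components of $F^{-1}(l)$.
\end{thm}

Theorem \ref{main} follows at once. Hypothesis a) makes $X$ Stein, a classical fact recalled in the Appendix. Every $2$-plane $V$ through $0$ contains a line $l\subset H$ through $0$. Hence $\#F^{-1}(0)$ is at most the number of components of $F^{-1}(l)$, which is finite by b) and c). \qed

\vskip10pt
We need three classical facts from one complex variable. The \emph{modulus} of a ring conformal to $\{1<|\zeta|<e^M\}$ is $M$, and $\D$ is the unit disc.

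\vskip5pt
\noindent (K) \emph{Koebe.} If $f$ is univalent and zero-free on $\{|w|<\epsilon\}$, then $|f'(0)/f(0)|\leq4/\epsilon$. The univalent functions on a connected Riemann surface, normalized by $f=0$ and $f'=1$ at a given point, form a compact family.

\vskip5pt
\noindent (G) \emph{Gr\"otzsch} \cite[II.2]{LV}. The modulus $\mu(r)$ of $\D-[0,r]$ is smooth and positive on $(0,1)$, with $\mu'<0$, and $\mu(r)=\log(4/r)+O(r^2)$ as $r\to0$. We put $\mu(0)=\infty$. By reflection, the double cover of $\D$ branched at $0$ and $r$ is a ring of modulus $2\mu(r)$.

\vskip5pt
\noindent (B) \emph{Bagby} \cite{Ba}. Let the complement in the Riemann sphere of a ring of modulus $M$ consist of two non-degenerate continua $E,E'\subset\C$, and put
\[
\Pi_m=\prod_{1\leq i<j\leq m}\frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(a_j-b_i)},\qquad a_i\in E,\ b_i\in E'.
\]
Then $\binom m2^{-1}\log\max|\Pi_m|$ decreases to $-M$ as $m\to\infty$.

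\vskip10pt
We turn to Theorem \ref{hyper}. We may assume that $F^{-1}(0)=\{p_1,p_2,\dots\}$ has at least two points. For $v\in\C^n-\{0\}$ let $S_v=F^{-1}(\C v)$. The equation $F=wv$ defines a function $w$ on $S_v$ which is a local coordinate everywhere. Primes on functions on $S_v$ denote derivatives in $w$.

The pair $(v,w)$ is likewise a local coordinate system everywhere on
\[
Y=\{(v,x): v\neq0,\ x\in S_v\}.
\]
Let $G$ be open and relatively compact in $S_{v_0}$, and let $U$ be a small ball about $v_0$. Lifting the segments on which $w$ is constant identifies $U\times G$ with an open subset of $Y$. In this way \emph{we regard $G$ as a subset of every nearby $S_v$}, with the same coordinate $w$. The points $p_i\in G$ do not move.

Let $\Omega$ be the set of $v$ that span generic lines. It is the complement of a proper analytic subset of $\C^n$. For $v\in\Omega$ the surface $S_v$ is $1$-connected and non-compact, so there is a unique conformal map
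\[
t_v:S_v\to\{|t|<R(v)\},\qquad t_v(p_1)=0,\quad t_v'(p_1)=1,\quad 0<R(v)\leq\infty .
\]
The central object of the proof is the zero-free function
\[
\lambda_{12}(v)=t_v'(p_2)/t_v(p_2),\qquad v\in\Omega.
\]
We define $\lambda_{ij}$ in the same way, with $p_i,p_j$ in place of $p_1,p_2$.

Fix a smooth strictly plurisubharmonic exhaustion function $\rho$ on $X$. For $c>\rho(p_1)$ and $v\in\Omega$, let $D_v^c$ be the component of $S_v\cap\{\rho<c\}$ containing $p_1$. It is relatively compact in $S_v$, and simply connected by the maximum principle. Let $\psi_c:D_v^c\to\D$ be a Riemann map with $\psi_c(p_1)=0$.

\begin{lem}\label{psh}
The function $u_c=-\mu(|\psi_c|)$ is plurisubharmonic on the open subset $\{(v,x):v\in\Omega,\ x\in D_v^c-\{p_1\}\}$ of $Y$.
\end{lem}

\begin{proof}
We work near a point $(v_0,x_0)$. Choose $G\Subset S_{v_0}$ containing $S_{v_0}\cap\{\rho\leq c\}$. By compactness, $G$ contains $S_v\cap\{\rho\leq c\}$ for all nearby $v$. Embed $G$ in the Riemann sphere by $1/t_{v_0}$, so that $p_1=\infty$. The complement $K_v$ of $D_v^c$ in the sphere is a continuum in $\C$. It depends upper semicontinuously on $v$, because each compact subset of $D_v^c$ stays in the nearby domains.

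Cut $D_{v_0}^c$ along an arc from $x_0$ to $\infty$. This gives a holomorphic branch of $\sqrt{y-x}$ for $y$ near $K_{v_0}$ and $x$ near $x_0$. The two continua $\pm\sqrt{K_v-x}$ bound the double cover of $D_v^c$ branched at $x$ and $p_1$, whose modulus is $-2u_c(v,x)$ by (G). Let $\Phi_m(x;y_1,\dots,y_{2m})$ be the holomorphic function obtained from $\Pi_m$ by setting $a_i=\sqrt{y_i-x}$ and $b_i=-\sqrt{y_{m+i}-x}$. Put
\[
h_m(v,x)=\max_{y_1,\dots,y_{2m}\in K_v}|\Phi_m(x;y_1,\dots,y_{2m})|.
\]
By (B), $2u_c$ is the decreasing limit of the upper semicontinuous functions $\binom m2^{-1}\log h_m$. It therefore suffices to find, near any given point $(v_1,x_1)$, a plurisubharmonic minorant of $\log h_m$ that equals it at that point.

By the maximum principle, $h_m(v_1,x_1)$ is attained at points $y_i\in\partial K_{v_1}$. These are points of $S_{v_1}$ where $\rho=c$. Let $P_i$ be the Levi polynomial of $\rho$ at $y_i$, in the coordinates given by $F$. If $P_i$ vanishes identically on $\C v_1$, add to it a cubic term centered at $F(y_i)$ so that it does not. By strict plurisubharmonicity, $\rho\geq c$ on $\{P_i\circ F=0\}$ near $y_i$. Hence, for $v$ near $v_1$, the roots of $P_i(wv)=0$ near $w(y_i)$ give points of $K_v$. Their number, with multiplicity, is a constant $k_i\geq1$, and they all equal $y_i$ when $v=v_1$.

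Multiply the values of $\Phi_m(x;\cdot)$ over all $k=k_1\cdots k_{2m}$ choices of one such point for each $i$. The product $\Psi(v,x)$ is symmetric in each set of roots, so it is holomorphic. Then $k^{-1}\log|\Psi|$ is the required minorant.
\end{proof}

As $c\to\infty$ the domains $D_v^c$ exhaust $S_v$. By Schwarz's lemma and Carath\'eodory's convergence theorem, $|\psi_c|$ decreases to $|t_v|/R(v)$, and $\psi_c'/\psi_c\to t_v'/t_v$. Thus $u_c$ decreases to
\[
u(v,x)=-\mu\big(|t_v(x)|/R(v)\big),\qquad v\in\Omega,\ x\neq p_1,
\]
which is plurisubharmonic or identically $-\infty$.

\begin{lem}\label{constant}
The number $r=|t_v(p_2)|/R(v)\in[0,1)$ is independent of $v\in\Omega$, and $t_v(x)$ is continuous in $(v,x)$.
\end{lem}

\begin{proof}
Unless it is identically $-\infty$, the negative plurisubharmonic function $u(\cdot,p_2)$ extends from $\Omega$ to $\C^n$, and is constant by Liouville's theorem. This proves the first claim.

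Let $v_k\to v$ in $\Omega$. By (K), a subsequence of $t_{v_k}$ converges locally uniformly to a normalized univalent function $\tau$ on $S_v$. We must show that $\tau=t_v$. If $r=0$, this holds because $S_v\cong\C$. If $r>0$, then $r\tau/\tau(p_2)$ maps $S_v$ into $\D$ and sends $p_1,p_2$ to $0,r$. The equality case of Schwarz's lemma gives $\tau=t_v$.
\end{proof}

\begin{prop}\label{linear}
Each $\lambda_{ij}$ is the restriction to $\Omega$ of a non-zero linear form on $\C^n$.
\end{prop}

\begin{proof}
Consider $\lambda=\lambda_{12}$. For some $\epsilon>0$, $F$ maps a neighborhood of $p_2$ biholomorphically onto the ball of radius $\epsilon$ about $0$. So $t_v$ is univalent and zero-free on the disc $|w|<\epsilon/|v|$ about $p_2$, and (K) gives $|\lambda(v)|\leq4|v|/\epsilon$. By the theorems of Riemann and Liouville, it is enough to show that $\lambda$ is holomorphic on $\Omega$. We use the coordinates $(v,w)$ on a small polydisc $Q\subset Y$ centered at $(v_0,p_2)$, where $v_0\in\Omega$. Write $v=(v^1,\dots,v^n)$.

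\vskip5pt
\noindent{\bf Case 1:} $r>0$. On $Q$ we have $|t_v|/R(v)=r|1+\lambda(v)w+O(w^2)|$, locally uniformly in $v$. For any holomorphic function $h(v)$, it follows that
\[
\frac{u(v,s h(v))+\mu(r)}{s}\ \longrightarrow\ -r\mu'(r)\,\mathrm{Re}(h\lambda)\qquad\text{as }s\downarrow0,
\]
locally uniformly. The left side is plurisubharmonic in $v$, and hence so is $\mathrm{Re}(h\lambda)$. Replacing $h$ by $-h$ and $\pm ih$ shows that $h\lambda$ is pluriharmonic. Taking $h=1$ and then $h=v^1$, we get
$0=\frac{\partial}{\partial v^1}\bar\partial(v^1\lambda)=\bar\partial\lambda$.

\vskip5pt
\noindent{\bf Case 2:} $r=0$. Now $u_c$ is defined on $Q$ for large $c$ and decreases to $-\infty$. Let $\chi\geq0$ be a test function on $Q$, with support $K$. Then $s_c=-\max_Ku_c\to\infty$ by Dini's theorem. Harnack's inequality for negative subharmonic functions (a consequence of \cite[Theorem 3.2.12]{Ho}) and (G) give, respectively,
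\begin{equation}\label{two}
\int_K|u_c|=O(s_c),\qquad u_c=\log|\psi_c|-\log4+O(e^{-2s_c})\ \text{ on }K.
\end{equation}
Let $z$ be one of the coordinates $v^j$. The Levi form of $u_c$ is non-negative and $\log|\psi_c|$ is harmonic in $w$. So the Cauchy--Schwarz inequality and (\ref{two}) yield
\[
\Big|\int u_c\,\chi_{w\bar z}\Big|^2\leq\int u_c\,\chi_{z\bar z}\int u_c\,\chi_{w\bar w}=O(s_c\,e^{-2s_c})\to0.
\]
On the other hand, $\psi_c'/\psi_c$ is uniformly bounded on $K$ by (K). Using (\ref{two}) and integrating by parts in $w$, we find
\[
\int u_c\,\chi_{w\bar z}=-\frac12\int\frac{\psi_c'}{\psi_c}\,\chi_{\bar z}+o(1)\ \longrightarrow\ -\frac12\int\frac{t_v'}{t_v}\,\chi_{\bar z}.
\]
The last integral therefore vanishes. So the continuous function $t_v'/t_v$ is holomorphic in $v$ as well as in $w$. Its restriction to $w=0$ is $\lambda$.
\end{proof}

We can now finish the proof of Theorem \ref{hyper}. Let $H_{ij}$ be the kernel of $\lambda_{ij}$.

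First, \emph{if $v_0\in H_{12}-\{0\}$, then $p_1$ and $p_2$ lie in different components of $S_{v_0}$.} Otherwise some connected open $G\Subset S_{v_0}$ contains both points. For $v\in\Omega$ near $v_0$, the function $t_v$ is univalent and normalized on $G$. By (K), $|\lambda_{12}(v)|$ has a positive lower bound for these $v$, so $\lambda_{12}(v_0)\neq0$. The same applies to every pair. It remains to show that all the $H_{ij}$ coincide, and for this it suffices to prove $H_{12}=H_{21}$ and $H_{21}=H_{31}$.

The uniformizing map centered at $p_2$ is a constant multiple of $(t_v-a)/(1-\bar a\,t_v/R(v)^2)$, where $a=t_v(p_2)$. Its logarithmic derivative at $p_1$ is $-(1-r^2)/a$. Hence
\begin{equation}\label{swap}
t_v(p_2)=-\frac{1-r^2}{\lambda_{21}(v)},\qquad t_v'(p_2)=-(1-r^2)\,\frac{\lambda_{12}(v)}{\lambda_{21}(v)}.
\end{equation}
Since $t_v'$ has no zeros and $S_v$ is $1$-connected, $\int_{p_1}^{p_2}(t_v''/t_v')\,dw$ is a continuous logarithm of $t_v'(p_2)$ on $\Omega$. A non-constant quotient of linear forms has no such logarithm: it has winding number one on a small circle in $\Omega$ around its zero set. Therefore $t_v'(p_2)$ is constant and $H_{12}=H_{21}$.

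Finally, suppose there is a third point $p_3$. By (\ref{swap}), $t_v(p_2)$ and $t_v(p_3)$ have their poles along $H_{21}$ and $H_{31}$. If $r>0$, then $|t_v(p_2)/t_v(p_3)|$ is constant by Lemma \ref{constant}, so $H_{21}=H_{31}$. If $r=0$, the definition of $\lambda_{32}$ gives
\[
t_v(p_2)-t_v(p_3)=t_v'(p_2)/\lambda_{32}(v).
\]
The numerator is constant, so the right side has poles along only one hyperplane. Again $H_{21}=H_{31}$. \qed

\section{Examples.}

\noindent A) Both cases of Proposition \ref{linear} occur.

\vskip5pt
Following \cite{CX}, take $F(z_1,z_2)=(f(z_1),z_2)$ on $D\times\C$. Here $D$ is $\D$ or $\C$, and $f$ is locally univalent on $D$ with zeros $a_1,\dots,a_k$, $k\geq2$. For $v^1\neq0$ the curve $S_v$ is a graph over $D$, and
\[
\lambda_{ij}(v)=C_{ij}\,v^1
\]
with non-zero constants $C_{ij}$. Thus $H=\{v^1=0\}$. Its pre-image has $k$ components, so equality holds in (\ref{sharp}).

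\vskip10pt
\noindent B) The estimate (\ref{sharp}) fails without hypothesis a).

\vskip5pt
The functions $f(t)=e^{4t}+1$ and $g(s)=e^{7s}-1$ are locally univalent. They have two and three zeros in $\D$, respectively, and none on $\partial\D$. Define
\[
F(t,y)=(f(t),y)\ \text{ on }X_1=\D\times\C,\qquad F(x,s)=(x,g(s))\ \text{ on }X_2=\C\times\D.
\]
For $z=|z|e^{i\theta}\in\C^*$, the line $l_z=\{y=zx\}$ has a copy of $\D$ as its pre-image in each $X_j$. These discs are mapped to the coordinate $x$ by $f(t)$ and $g(s)/z$. We shall join them by a band that avoids $x=0$.

Consider the germs
\[
\alpha_z(\sigma)=f(e^{\sigma-2i\theta})\ \text{ at }\sigma=0,\qquad \beta_z(\sigma)=g(e^{1-\sigma-i\theta})/z\ \text{ at }\sigma=1.
\]
As $z$ goes once around $0$, both $(\alpha_z(0),\alpha_z'(0))$ and $(\beta_z(1),\beta_z'(1))$ have winding numbers $(-4,-2)$. These two maps $\C^*\to\C^*\times\C^*$ are therefore homotopic. By Smale's theorem \cite{Sm}, homotopy of the position and velocity data is the only obstruction to joining families of germs by families of immersed arcs. So there is a smooth family of immersed arcs $\gamma_z:[0,1]\to\C^*$ with the germs $\alpha_z,\beta_z$ at the ends.

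Thicken these arcs to a smooth family of immersions $\Gamma_z(\sigma,\eta)$ into $\C^*$, defined for $0\leq\sigma\leq1$ and $|\eta|<\delta(z)<1$, and equal to $\alpha_z(\sigma+i\eta)$ and $\beta_z(\sigma+i\eta)$ near the ends. On the $4$-manifold $T$ of all such $(z,\sigma,\eta)$, put $F=\Gamma_z(\sigma,\eta)\,(1,z)$. Attach the two boundary components of $T$ to open subsets of $\partial X_1$ and $\partial X_2$, at $t=e^{i\eta-2i\theta}$ and $s=e^{-i\eta-i\theta}$ over $l_z$. The result is a connected manifold $X=X_1\cup T\cup X_2$ with a local diffeomorphism $F:X\to\C^2$. Give $X$ the pulled-back complex structure.

Each $F^{-1}(l_z)$, $z\in\C^*$, consists of two discs joined by a band, so it is $1$-connected. The pre-images of $\{x=0\}$ and $\{y=0\}$ have $2+1$ and $1+3$ components. Thus b) and c) hold, and the right side of (\ref{sharp}) is $4$. But $F^{-1}(0)$ has $2+3=5$ points.

\section{Appendix.}

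The following is a standard consequence of the work of Griffiths \cite{Gr} and Shiffman \cite{Sh}. We include the argument for convenience.

\begin{lem}
Let $X$ be a connected complete K\"ahler manifold of non-positive holomorphic sectional curvature that admits a local biholomorphism $F:X\to\C^n$. Then $X$ is Stein.
\end{lem}

\begin{proof}
For $b\in\C^n-\{0\}$, let $\delta(x)$ be the largest radius for which the disc $\{F(x)+sb:|s|<\delta(x)\}$ lifts through $x$. By Oka's solution of the Levi problem for Riemann domains \cite{Ok}, $X$ is Stein if $-\log\delta$ is plurisubharmonic, or identically $-\infty$, for every $b$. So let $g:\overline\D\to X$ be holomorphic, and let $f$ be a polynomial with $|e^f|<\delta\circ g$ on $\partial\D$. We must show that $|e^f|\leq\delta\circ g$ on $\D$.

Starting from $g_0=g$, lift the discs $F\circ g+se^fb$ to discs $g_s$ as $s$ moves along a radius of $\overline\D$. The boundary circles lift for all $s$, with uniformly bounded derivatives. The curvature hypothesis makes $\|g_s'\|$ subharmonic, so the same bound holds inside as long as $g_s$ exists. By completeness and Ascoli's theorem, the lifting continues along the whole radius. This gives the desired inequality.
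\end{proof}

\end{document}
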